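\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\A{\mathscr{A}}
\def\I{\mathscr{I}}
\def\LL{\mathscr{L}}
\def\M{\mathscr{M}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\eps{\varepsilon}
\def\per{\mathrm{per}}
\def\gr{\mathrm{gr}}
\def\GL{\mathrm{GL}}
\def\RH{\mathrm{RH}}
\def\Per{\mathrm{Per}}
\def\Diffc{\mathsf{Diffc}^{\mathrm{mild}}}
\def\Stokes{\mathsf{St}(\A_\per)}
\def\half{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Riemann--Hilbert correspondence for mild difference modules]
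{An elementary proof of the Riemann--Hilbert correspondence for mild difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shamoto showed that the category of mild difference modules is equivalent to a category of Stokes filtered sheaves on a circle. We give a short proof of this equivalence, based on Fourier series, Cauchy integrals and two Neumann series. No existence theorem from the asymptotic theory of difference or differential equations is assumed.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Mild difference modules}
Write $K=\C(\!\{t\}\!)$ for the field of meromorphic germs at $t=0$. Put $s=t^{-1}$, and let $\phi$ act on $K$ by $\phi(f)(s)=f(s+1)$. A \textit{difference module} is a finite-dimensional $K$-vector space with a $\phi$-semilinear bijection $\psi$. In a basis it takes the form $\M_A=(K^r,A^{-1}\phi)$ with $A\in\GL_r(K)$, and the equation $\psi y=y$ becomes
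\begin{equation}\label{Eq}
 y(s+1)=A(s)y(s).
\end{equation}
The module is \textit{mild}, in the terminology of van der Put and Singer \cite{PS}, when \eqref{Eq} has a formal fundamental solution $\widehat Ts^Ge^Q$ in which $Q$ is a polynomial in a root of $s$, of degree at most one in $s$ (Definition \ref{Mild}).

\subsection{Stokes filtered locally free sheaves}
A solution of \eqref{Eq} can be multiplied by any function of $u=e^{2\pi\ii s}$. For this reason Shamoto \cite{Sh} works over a sheaf $\A_\per$ of periodic functions on the circle of directions at $s=\infty$. The solutions of at most exponential growth form an $\A_\per$-module, which is filtered by the rate of growth. This defines a functor $\RH$ on the category $\Diffc$ of mild difference modules. Its target is the category $\Stokes$ of filtered $\A_\per$-modules that split locally (Definition \ref{DefSt}).

\subsection{Main result}
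We give a new proof of the following analog of the Deligne--Malgrange theorem on meromorphic connections \cite{DMR}.

\begin{theorem}[{\cite[Theorem 4.17]{Sh}}; Theorem \ref{Main} below]
The functor $\RH\colon\Diffc\to\Stokes$ is an equivalence of categories.
\end{theorem}

The proof in \cite{Sh} quotes the theorem that formal isomorphisms lift to sectors, due to Braaksma--Faber \cite{BF} and Immink \cite{Im} (see \cite[Theorems 9.1 and 11.1]{PS}). It also quotes the Malgrange--Sibuya theorem \cite{Ma,Si}. To these it adds a vanishing theorem for de Rham complexes, which relies on estimates from \cite{Im}, a descent argument for graded objects, and two classifications by non-abelian cohomology. The later extension to wild modules \cite{Sh2} follows the same plan.

Our proof needs no vanishing theorem, descent or cohomological classification. It has two analytic steps, and both are proved here.
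\begin{enumerate}
\item In every direction, \eqref{Eq} has a fundamental solution $Fe^Q$ with $F$ and $F^{-1}$ of moderate growth (Theorem \ref{Local}). No asymptotic expansion of $F$ is needed. Full faithfulness follows at once.
\item Transition matrices that differ from the identity by rapidly decaying terms can be split (Lemma \ref{Glue}). This turns a Stokes filtered module directly into a matrix $A$.
\end{enumerate}
Two devices make the first step short. We invert the \textit{centered} difference $f(s+\half)-f(s-\half)$ by a Fourier series of ordinary primitives, choosing a base point for each frequency. This treats real and non-real directions together, and gives a bound in a supremum norm without shrinking the domain. We then reduce \eqref{Eq} to two centered equations whose unknowns are staggered by half a step.

Several of the ideas are classical. Combining a right inverse with a contraction is the method of \cite{Im}. The use of integrable perturbations and monotone paths is due to Levinson \cite{Le}; see \cite{BL} for recurrences and \cite{CGM} for differential equations in complex domains. Our Fourier series sums to kernels of Abel--Plana type \cite{No}, similar to the one in \cite[\S5]{Sh}, and the staggering imitates the leapfrog scheme of numerical analysis. Lemma \ref{Glue} is a form of the Malgrange--Sibuya theorem, and its proof follows Malgrange's $\bar\partial$-argument. Recovering $A$ from glued solutions goes back to Birkhoff \cite{Bi}, and is also used in \cite[\S4.6]{Sh}.

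\subsection{Outline of the paper}
Notation and a lemma on periodic functions occupy \S\ref{Prel}. In \S\ref{SSt} we describe Stokes filtrations by local bases. In \S\ref{SRH} we deduce the equivalence from Theorem \ref{Local}, whose proof is the subject of \S\ref{SProof}. Numbered references to \cite{Sh} are to the arXiv version.

\section{Preliminaries}\label{Prel}
\subsection{Sheaves on the circle}
We label the points of $S^1$ by $\theta=\arg s$. (In \cite{Sh} the label is $\arg t=-\theta$.) An \textit{arc} is a connected open proper subset of $S^1$. A \textit{sector at $\theta$} is a set $\{|s|>R,\ |\arg s-\theta|<\eps\}$.

Germs of holomorphic functions on sectors form a sheaf $\widetilde{\mathscr O}$ on $S^1$. A germ is \textit{moderate} if on some sector it is $O(|s|^n)$ for some $n$. It is \textit{rapidly decaying} if on some sector it is $O(|s|^{-n})$ for all $n$. These germs form subsheaves $\A^{\leqslant0}$ and $\A^{<0}$, and $\phi$ acts on all three sheaves. Riemann's removable singularity theorem gives
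\begin{equation}\label{Global}
 \A^{\leqslant0}(S^1)=K.
\end{equation}
We write $I$ for the identity matrix and $|X|$ for the operator norm of a matrix $X$.

\subsection{The sheaf of indexes}
Let $\I\subset\widetilde{\mathscr O}$ be the local system of the functions
\[
 \fa=\sum_{\ell=1}^m c_\ell s^{\ell/m}\qquad(m\geq1,\ c_\ell\in\C).
\]
The derivative $\fa'$ is bounded for large $s$ in a sector. Hence, for such $s$,
\begin{equation}\label{Shift}
 \fa(s+x)-\fa(s)=O(1)\quad\text{uniformly in }|x|\leq1.
\end{equation}
Write $\fa\leqslant_\theta\fb$ if $e^{\fa-\fb}\in\A^{\leqslant0}_\theta$, and $\fa<_\theta\fb$ if $e^{\fa-\fb}\in\A^{<0}_\theta$. Then
\begin{equation}\label{Strict}
 \fa\leqslant_\theta\fb\ \text{ and }\ \fa\neq\fb\quad\Longleftrightarrow\quad\fa<_\theta\fb.
\end{equation}
Indeed, let $cs^\kappa$ be the leading term of $\fa-\fb\neq0$. If $\fa\leqslant_\theta\fb$, then $\re(ce^{\ii\kappa\vartheta})\leq0$ for all $\vartheta$ near $\theta$. This function of $\vartheta$ changes sign at each of its zeros, so it is negative at $\theta$, and $\fa<_\theta\fb$. The converse is clear.

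\subsection{Sheaves of periodic functions}
A germ $f$ is \textit{periodic} if $\phi(f)=f$. Let $\A_\per^{\leqslant0}$ be the sheaf of moderate periodic germs, and put $\A_\per=\sum_{n\in\Z}u^n\A_\per^{\leqslant0}$.

\begin{lemma}[cf.\ {\cite[Lemma 2.2, Theorem 4.13]{Sh}}]\label{Periodic}
Let $\fa\in\I_\theta$, and let $f\in e^{\fa}\A^{\leqslant0}_\theta$ be periodic. Then $f$ is a finite sum
\[
 f=c\,e^{\fa}+\sum_{2\pi\ii ns<_\theta\fa}u^nh_n
 \qquad(c\in\C,\ h_n\in\A^{\leqslant0}_{\per,\theta}),
\]
where $c=0$ unless $\fa\in2\pi\ii s\Z$. In particular, $f\in\A_{\per,\theta}$ and $e^{-\fa}f-c\in\A^{<0}_\theta$.
\end{lemma}
\begin{proof}
Assume $f\neq0$. By periodicity, $f$ extends to an upper half-plane if $\sin\theta>0$, to a lower half-plane if $\sin\theta<0$, and to $\C$ if $\sin\theta=0$. There it has a Fourier expansion $f=\sum f_nu^n$, and
\[
 f_nu(s)^n=\int_0^1f(s+x)e^{-2\pi\ii nx}\,dx.
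\]
Suppose $f_n\neq0$. This formula and \eqref{Shift} give $2\pi\ii ns\leqslant_\vartheta\fa$ for all $\vartheta$ in a neighborhood of $\theta$ independent of $n$. Since $\fa=O(|s|)$, it follows that $-n\sin\vartheta\leq C$ for these $\vartheta$, with $C$ independent of $n$.

If $\sin\theta=0$, then $\sin\vartheta$ takes both signs. So the expansion is finite, and \eqref{Strict} concludes the proof. If $\sin\theta>0$, there is a least $n$ with $f_n\neq0$. Then $f=f_nu^n+u^{n+1}h$ with $h\in\C\{u\}\subset\A^{\leqslant0}_{\per,\theta}$ and $2\pi\ii(n+1)s<_\theta\fa$. We apply \eqref{Strict} to the first term. The case $\sin\theta<0$ is symmetric.
\end{proof}

\section{Stokes filtered locally free sheaves}\label{SSt}
We recall the category $\Stokes$ from \cite[\S3.2]{Sh} and express its definition in terms of matrices.

\subsection{Stokes filtered $\A_\per$-modules}
A \textit{pre-Stokes filtration} on an $\A_\per$-module $\LL$ assigns an $\A_\per^{\leqslant0}$-submodule $\LL_{\leqslant\fa}\subset\LL_{|U}$ to each open $U$ and each $\fa\in\I(U)$. The assignment must commute with restriction, preserve the order, and satisfy $u^n\LL_{\leqslant\fa}=\LL_{\leqslant\fa+2\pi\ii ns}$ for $n\in\Z$. Morphisms are the $\A_\per$-linear maps that preserve these submodules.

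Define $\LL_{<\fa}$ by $\LL_{<\fa,\theta}=\sum_{\fb<_\theta\fa}\LL_{\leqslant\fb,\theta}$, and put $\gr_\fa\LL=\LL_{\leqslant\fa}/\LL_{<\fa}$.\footnote{This is the formulation of \cite{Sh2}. In \cite{Sh} the sum is over the $\fb$ that are smaller than $\fa$ on all of $U$. On an arc $U$ the two sums agree. Indeed, if $\fb<_\theta\fa$, then for large $m$ and suitable $c$ the index $\fa-cs^{1/m}$ is larger than $\fb$ at $\theta$ and smaller than $\fa$ on $U$.}
The sums $\bigoplus_{\fa\in\I(U)}\gr_\fa\LL$ over arcs $U$ glue to a sheaf $\gr\LL$ of $\C[u^{\pm1}]$-modules. The module $\A_\per\otimes_{\C[u^{\pm1}]}\gr\LL$ has a natural pre-Stokes filtration. At $\theta$, its step of index $\fa$ is generated over $\A^{\leqslant0}_{\per,\theta}$ by the $\gr_\fb\LL$ with $\fb\leqslant_\theta\fa$.

\begin{definition}\label{DefSt}
A pre-Stokes filtration is a \textit{Stokes filtration} if $\gr\LL$ is a local system of finitely generated $\C[u^{\pm1}]$-modules and, locally on $S^1$, there is a filtered isomorphism $\eta\colon\A_\per\otimes_{\C[u^{\pm1}]}\gr\LL\to\LL$ with $\gr(\eta)=\mathrm{id}$. The modules with a Stokes filtration form the full subcategory $\Stokes$.
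\end{definition}

\subsection{Frames}
\begin{definition}
Let $\LL$ carry a pre-Stokes filtration, let $U$ be an arc, and let $Q=\diag(q_1,\dots,q_r)$ with $q_j\in\I(U)$. A \textit{frame of exponent $Q$} is an $\A_\per$-basis $\bm v=(v_1,\dots,v_r)$ of $\LL_{|U}$ such that
\begin{equation}\label{Frame}
 \bm vc\in\LL_{\leqslant\fa,\theta}\quad\Longleftrightarrow\quad e^{-\fa}e^Qc\ \text{ is moderate at }\theta
\end{equation}
for all $\theta\in U$, $\fa\in\I_\theta$ and column vectors $c\in\A_{\per,\theta}^r$.
\end{definition}

\begin{lemma}\label{Frames}
A pre-Stokes filtration is a Stokes filtration if and only if there is a frame near every point.
\end{lemma}
\begin{proof}
By Lemma \ref{Periodic}, condition \eqref{Frame} is equivalent to
\begin{equation}\label{Frame2}
 \LL_{\leqslant\fa,\theta}=\sum_{q_j+2\pi\ii ns\leqslant_\theta\fa}\A^{\leqslant0}_{\per,\theta}\,u^nv_j .
\end{equation}
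Consider a Stokes filtration on a small arc. Each $\gr_\fa\LL$ is constant, being a direct summand of a constant sheaf. Choose a basis of $\gr_\fa\LL$ for one $\fa$ in each coset of $2\pi\ii s\Z$. Together these elements $\bar v_j\in\gr_{q_j}\LL$ form a $\C[u^{\pm1}]$-basis of $\gr\LL$, so they are finite in number. The sections $v_j=\eta(1\otimes\bar v_j)$ satisfy \eqref{Frame2}.

Conversely, let $\bm v$ be a frame. By Lemma \ref{Periodic}, the map $\bm vc\mapsto\lim_{s\to\infty}e^{-\fa}e^Qc$ is defined on $\LL_{\leqslant\fa}$ and has kernel $\LL_{<\fa}$. Its image is spanned by the $j$-th unit vectors with $\fa\in q_j+2\pi\ii s\Z$. Hence $\gr\LL$ is free over $\C[u^{\pm1}]$ on the classes $\bar v_j\in\gr_{q_j}\LL$ of the $v_j$. By \eqref{Frame2}, $\eta(1\otimes\bar v_j)=v_j$ defines the required isomorphism.
\end{proof}

Call a frame \textit{reduced} if the coefficient of $s$ in each $q_j$ has imaginary part in $[0,2\pi)$. Multiplying the $v_j$ by powers of $u$ makes any frame reduced.

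\begin{lemma}\label{Compare}
Let $\bm v,\bm v'$ be reduced frames of exponents $Q,Q'$ on arcs $U,U'$ containing $\theta$. There is $M\in\GL_r(\C)$ such that, near $\theta$,
\[
 Q=M^{-1}Q'M\qquad\text{and}\qquad\bm v'M=\bm vC,
\]
where $C$ is periodic and $e^QCe^{-Q}-I$ is rapidly decaying. Moreover, $\bm v'M$ is a reduced frame on $U'$, and its exponent is the continuation of $Q$ from $\theta$.
\end{lemma}
\begin{proof}
Write $\bm v'=\bm vC'$ near $\theta$. Since $v'_j\in\LL_{\leqslant q'_j}$, the matrix $e^QC'e^{-Q'}$ is moderate. By Lemma \ref{Periodic}, it is the sum of a constant matrix $C_0$ and a rapidly decaying one. The same applies to its inverse, so $C_0$ is invertible. The $(i,j)$ entry of $C_0$ vanishes unless $q'_j-q_i\in2\pi\ii s\Z$, which for reduced frames means $q_i=q'_j$. Thus $QC_0=C_0Q'$. Put $M=C_0^{-1}$ and $C=C'M$. The remaining assertions follow from $Me^Q=e^{Q'}M$.
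\end{proof}

\section{Riemann--Hilbert correspondence for mild difference modules}\label{SRH}
This section proves the main theorem, with the proof of Theorem \ref{Local} postponed to \S\ref{SProof}.

\subsection{Definition of mild difference modules}
A morphism $\M_A\to\M_{A'}$ is a matrix $X$ over $K$ with $A'X=\phi(X)A$. We extend $\phi$ to $\C(\!(t^{1/m})\!)$ by $\phi(t^{1/m})=t^{1/m}(1+t)^{-1/m}$.

\begin{definition}\label{Mild}
The module $\M_A$ is \textit{mild} if there are an integer $m\geq1$, a diagonal matrix $Q$ with entries in $\sum_{\ell=1}^m\C s^{\ell/m}$, a constant matrix $G$ commuting with $Q$, and $\widehat T\in\GL_r(\C(\!(t^{1/m})\!))$ such that
\begin{equation}\label{Formal}
 \phi(\widehat T)^{-1}A\widehat T=(1+t)^Ge^{\phi(Q)-Q}.
\end{equation}
\end{definition}

\begin{remark}
This is \cite[Definition 4.2]{Sh} written in a basis. A summand $\mathscr E^{\fa}\otimes\rho^*\mathscr R_G$ there corresponds to a block on which $Q=-\fa I$. By the formal classification \cite[Lemma 7.4]{PS}, a module is mild if and only if it is isomorphic to some $\M_A$ with $A\in\GL_r(\C\{t\})$. We shall not use this second description.
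\end{remark}

\subsection{Riemann--Hilbert functor}
For $\fa\in\I(U)$, let $\Per(\M_A)_{\leqslant\fa}$ be the sheaf of solutions of \eqref{Eq} with entries in $e^\fa\A^{\leqslant0}_{|U}$. It is denoted by $\mathscr H^0\mathrm{DR}_{\leqslant\fa}(\M_A)$ in \cite[\S4.2]{Sh}. Let $\Per(\M_A)\subset\widetilde{\mathscr O}^r$ be the subsheaf generated by all these solutions. It is an $\A_\per$-module, and the $\Per(\M_A)_{\leqslant\fa}$ form a pre-Stokes filtration on it. This filtered module is $\RH(\M_A)$. A morphism $X$ is sent to the map $y\mapsto Xy$.

\subsection{Existence of local splittings}
Let $U$ be an arc. A matrix $Y$ with $\phi(Y)=AY$ is a \textit{good solution of exponent $Q$} on $U$ if $Y=Fe^Q$, where $F\in\GL_r(\A^{\leqslant0}(U))$ and $Q$ is diagonal with entries in $\I(U)$.

\begin{theorem}\label{Local}
If $\M_A$ is mild, there is a good solution near every point of $S^1$.
\end{theorem}

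\begin{lemma}\label{Columns}
The columns of a good solution of exponent $Q$ form a frame of $\RH(\M_A)$ of exponent $Q$.
\end{lemma}
\begin{proof}
The germs of solutions of \eqref{Eq} are the $Yc$ with $c$ periodic. Since $F^{\pm1}$ are moderate, $e^{-\fa}Yc$ is moderate if and only if $e^{-\fa}e^Qc$ is. In that case $c$ has entries in $\A_\per$, by Lemma \ref{Periodic}. Finally, the $j$-th column of $Y$ lies in $\Per(\M_A)_{\leqslant q_j}$. So the columns form a basis of $\Per(\M_A)_{|U}$ satisfying \eqref{Frame}.
\end{proof}

\subsection{Statement of the main theorem}
By Theorem \ref{Local} and Lemmas \ref{Columns} and \ref{Frames}, $\RH$ sends mild modules to objects of $\Stokes$.

\begin{theorem}\label{Main}
The functor $\RH\colon\Diffc\to\Stokes$ is fully faithful and essentially surjective.
\end{theorem}

\subsection{Full faithfulness}
Let $\lambda\colon\RH(\M_A)\to\RH(\M_{A'})$ be a morphism. Take a good solution $Y=Fe^Q$ for $A$ on an arc, and apply $\lambda$ to its columns. Since $\lambda$ preserves the filtration, $\lambda(Y)e^{-Q}$ is moderate. Hence so is
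\[
 X=\lambda(Y)Y^{-1}=\lambda(Y)e^{-Q}F^{-1}.
\]
By $\A_\per$-linearity, $\lambda(y)=Xy$ for every germ $y$ of $\Per(\M_A)$ on the arc. This property determines $X$, because $Y$ is invertible. So the local matrices $X$ glue, and by \eqref{Global} they define a matrix over $K$. It satisfies
\[
 \phi(X)A=A'\lambda(Y)(AY)^{-1}A=A'X.
\]
Thus $X$ is the unique morphism with $\RH(X)=\lambda$.\qed

\subsection{Essential surjectivity}
For an integer $N\geq3$, put $\theta_k=2\pi k/N$ and $U_k=(\theta_k-\delta,\theta_{k+1}+\delta)$, where $\delta>0$ is small.

\subsubsection{A gluing lemma}
\begin{lemma}\label{Glue}
For $k\in\Z/N\Z$, let $g_k$ be a matrix germ at $\theta_k$ such that $g_k-I$ is rapidly decaying. If $\delta$ is small enough, there are $H_k\in\GL_r(\A^{\leqslant0}(U_k))$ with
\[
 H_k=H_{k-1}g_k\quad\text{on }U_{k-1}\cap U_k,
\]
all having the same asymptotic expansion $\widehat H\in\GL_r(\C[\![t]\!])$.
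\end{lemma}
\begin{proof}
Choose $\delta<2\pi/(3N)$ and $\rho>0$ so that $g_k-I$ is rapidly decaying and of norm at most $\half$ for $|\arg s-\theta_k|<3\delta$ and $0<|t|<\rho$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. On the sector over $U_k$ put
\[
 P_k=I+\chi(\arg s-\theta_k)(g_k-I).
\]
Over $U_{k-1}\cap U_k$ we have $P_{k-1}=I$ and $P_k=g_k$. So the matrices $(\partial P_k/\partial\bar t)P_k^{-1}$ vanish on the overlaps, and define a smooth matrix $\Omega$ on $0<|t|<\rho$. The derivative of the cutoff is $O(|t|^{-1})$, hence $\Omega=O(|t|^n)$ for all $n$.

Consider the equation
\begin{equation}\label{Cauchy}
 W(t)=I+\frac1\pi\int_{|z|<\rho}\frac{W(z)\Omega(z)}{z-t}\,d\mu(z)
\end{equation}
for bounded continuous $W$ on $|t|<\rho$, where $\mu$ is Lebesgue measure. We have $\int_{|z|<\rho}|z-t|^{-1}d\mu\leq4\pi\rho$. After decreasing $\rho$, the integral operator therefore has norm at most $\frac13$, and the Neumann series gives a solution with $|W-I|\leq\half$.

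Since $1/(\pi t)$ is a fundamental solution of $\partial/\partial\bar t$, we have $\partial W/\partial\bar t=-W\Omega$ as distributions. Hence $H_k=WP_k$ is annihilated by $\partial/\partial\bar t$, and so is holomorphic. The matrices $H_k^{\pm1}$ are bounded, and $H_k=H_{k-1}g_k$. Finally, substitute
\[
 \frac1{z-t}=\sum_{j=0}^{n-1}\frac{t^j}{z^{j+1}}+\frac{t^n}{z^n(z-t)}
\]
in \eqref{Cauchy}. As $z^{-n}W\Omega$ is bounded for each $n$, the matrix $W$ has an asymptotic power series $\widehat H$ in $t$, with invertible constant term $W(0)$. Since $P_k-I=O(|t|^n)$ for all $n$, each $H_k$ has the same expansion.
\end{proof}

\subsubsection{Construction of a difference module}
Let $\LL$ be an object of $\Stokes$. By Lemma \ref{Frames} and compactness, for large $N$ and small $\delta$ there are reduced frames $\bm v_k$ on $U_k$ for $0\leq k\leq N$, with $\bm v_N=\bm v_0$. On $U_k$ we use the branch of $\log s$ for which $\arg s\in(\theta_k-\delta,\theta_{k+1}+\delta)$. The exponent $Q$ of $\bm v_0$ is a polynomial in some $s^{1/m}$, so it has a branch on each $U_k$.

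Apply Lemma \ref{Compare} at $\theta_1,\dots,\theta_N$ in turn, each time multiplying $\bm v_k$ by a constant matrix. Afterwards every $\bm v_k$ has exponent $Q$. If $M$ is the last of the constant matrices, then $Q(se^{2\pi\ii})=M^{-1}Q(s)M$. After decreasing $\delta$, we also have
\begin{equation}\label{Transition}
 \bm v_k=\bm v_{k-1}C_k\ \text{ on }U_{k-1}\cap U_k\quad(1\leq k\leq N),\qquad\bm v_N=\bm v_0M,
\end{equation}
where $C_k$ is periodic and $e^QC_ke^{-Q}-I$ is rapidly decaying.

Choose $L$ with $e^{2\pi\ii L}=M$, and put $\Phi=s^Le^Q$. Then $\Phi(se^{2\pi\ii})=\Phi(s)M$. Since $s^{\pm L}$ are moderate, Lemma \ref{Glue} applies to $g_k=\Phi C_k\Phi^{-1}$, $1\leq k\leq N$. Put $Y_k=H_k\Phi$ on $U_k$, where $H_N=H_0$. Then
\begin{equation}\label{Transition2}
 Y_k=Y_{k-1}C_k\quad(1\leq k\leq N),\qquad Y_N=Y_0M.
\end{equation}
Because $C_k$ and $M$ are periodic, the matrices
\[
 B=\phi(\Phi)\Phi^{-1}=(s+1)^Le^{\phi(Q)-Q}s^{-L},\qquad
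 A=\phi(Y_k)Y_k^{-1}=\phi(H_k)BH_k^{-1}
\]
are single-valued on $S^1$. They and their inverses are moderate by \eqref{Shift}. So $A,B\in\GL_r(K)$ by \eqref{Global}.

Now $Y_k=(H_ks^L)e^Q$ is a good solution for $A$. By Lemma \ref{Columns}, the map $\bm v_kc\mapsto Y_kc$ is a filtered isomorphism over $U_k$. By \eqref{Transition} and \eqref{Transition2}, these maps glue to an isomorphism $\LL\simeq\RH(\M_A)$.

\subsubsection{End of the proof of Theorem \ref{Main}}
It remains to check that $\M_A$ is mild. The matrix $M^m$ commutes with $Q$, because $Q$ is unchanged after $m$ turns. Choose a polynomial $G$ in $M^m$ with $e^{2\pi\ii mG}=M^m$. Then $G$ commutes with $Q$.

The matrix $T=s^Ls^{-G}$ is unchanged after $m$ turns, and $T^{\pm1}$ are moderate. Hence $T\in\GL_r(\C(\!\{t^{1/m}\}\!))$. The formula for $B$ gives
\[
 \phi(T)^{-1}BT=(1+t)^Ge^{\phi(Q)-Q}.
\]
Taking asymptotic expansions in $AH_k=\phi(H_k)B$ gives $A\widehat H=\phi(\widehat H)B$. Thus \eqref{Formal} holds with $\widehat T=\widehat HT$.\qed

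\section{Proof of Theorem \ref{Local}}\label{SProof}
We first solve a scalar centered difference equation with a uniform bound. The theorem then follows from a Neumann series.

\subsection{Preliminary}
\subsubsection{Notation}
Fix $\theta\in\R$. Let $0<\eps<\pi/4$ be so small that $\sin\vartheta\neq0$ for $0<|\vartheta-\theta|\leq\eps$. For $R>1$ put
\[
 \omega_\pm=e^{\ii(\theta\pm\eps)},\qquad p=Re^{\ii\theta},\qquad
 D=\{p+x\omega_++y\omega_-\mid x,y>0\}.
\]
The cone $D$ is convex and contains a sector at $\theta$. On $D$ we have $|s|>R$ and $|\arg s-\theta|<\eps$.

\begin{proposition}\label{Sum}
Let $\fa\in\I_\theta$. For every sufficiently small $\eps$ there is a constant $C$ such that the following holds for all large $R$. To each holomorphic $f$ on $D$ with $s^2e^{-\fa}f$ bounded, one can assign a holomorphic function $\Lambda f$ on $D$, linearly in $f$, so that
\begin{gather}
 \Lambda f(s+\half)-\Lambda f(s-\half)=f(s)\qquad\text{whenever }s\pm\half\in D,\label{Inverse}\\
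 \sup_D|e^{-\fa}\Lambda f|\leq CR^{-1}\sup_D|s^2e^{-\fa}f|.\label{Bound}
\end{gather}
\end{proposition}

The proof ends in \S\ref{Estimates}. The construction is suggested by the expansion
\[
 \frac1{e^{z/2}-e^{-z/2}}=\sum_{n\in\Z}\frac{(-1)^n}{z-2\pi\ii n},
\]
with $d/ds$ in place of $z$.

\subsubsection{Monotonicity}
Put $\fa_n=\fa-2\pi\ii ns$, so that
\begin{equation}\label{Slope}
 \re(\fa_n'\omega_\pm)=\re(\fa'\omega_\pm)+2\pi n\im\omega_\pm.
\end{equation}

\begin{lemma}\label{Sign}
Let $\eps$ be sufficiently small, and then let $R$ be sufficiently large. For every $n\in\Z$ and each sign, the function $\re(\fa_n'\omega_\pm)$ is either $\leq0$ on all of $D$ or $\geq0$ on all of $D$.
\end{lemma}
\begin{proof}
Write $\fa=cs+\fb$, where $\fb$ has degree less than one. Then \eqref{Slope} is the sum of $\re(\fb'\omega_\pm)$ and the constant $\re(c\omega_\pm)+2\pi n\im\omega_\pm$. For each sign these constants form an arithmetic progression, so the non-zero ones are bounded away from zero. On the other hand, $\sup_D|\fb'|\to0$ as $R\to\infty$. It therefore suffices to show that $\re(\fb'\omega_\pm)$ does not change sign.

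We may assume $\fb\neq0$. Let $\beta s^\kappa$ be its leading term, where $0<\kappa<1$, and put $\alpha=\arg\beta+\kappa\theta$. As $R\to\infty$ we have, uniformly on $D$,
\[
 \arg(\fb'(s)\omega_\pm)=\alpha\pm\eps-(1-\kappa)(\arg s-\theta)+o(1).
\]
For large $R$ this lies strictly between $\alpha$ and $\alpha\pm2\eps$. For small $\eps$ the cosine has no zero in either of these open intervals.
\end{proof}

\subsection{Definition of the operator}
\subsubsection{Paths}
Partition $\Z$ into the sets
\begin{align*}
 J_+&=\{n\mid\re(\fa_n'\omega_+)\leq0\text{ on }D\},\\
 J_-&=\{n\mid\re(\fa_n'\omega_-)\leq0\text{ on }D\}\setminus J_+,\\
 J_0&=\Z\setminus(J_+\cup J_-).
\end{align*}
By \eqref{Slope}, each of the two inequalities defines a half-line in $\Z$. Hence each $J_\sigma$, $\sigma\in\{+,-,0\}$, is a set of consecutive integers, possibly empty. For $n\in J_0$, Lemma \ref{Sign} gives $\re(\fa_n'\omega_\pm)\geq0$ for both signs. If $\sin\theta=0$, then $\im\omega_+=-\im\omega_-$, so \eqref{Slope} gives $2\pi|n|\sin\eps\leq\sup_D|\fa'|$ for $n\in J_0$. In that case the size of $J_0$ is bounded independently of $R$.

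For $s\in D$, let $\gamma_\pm(s)$ be the ray $s+\R_{\geq0}\,\omega_\pm$, and let $\gamma_0(s)$ be the segment $(p,s]$. These paths lie in $D$, and we orient them towards $s$. If $n\in J_\sigma$, then $\re\fa_n$ is non-decreasing along $\gamma_\sigma(s)$. For $\sigma=0$ this holds because $s-p$ is a positive combination of $\omega_+$ and $\omega_-$. Writing $w=e^{2\pi\ii(s-\zeta)}$, we obtain
\begin{equation}\label{Monotone}
 |w|^n\leq|e^{\fa(s)-\fa(\zeta)}|\qquad(n\in J_\sigma,\ \zeta\in\gamma_\sigma(s)).
\end{equation}
Each path can be parametrized by $x=\re(\zeta e^{-\ii\theta})>R$, with $|\zeta|\geq x$ and $|d\zeta|\leq|dx|/\cos\eps$. Therefore
\begin{equation}\label{Length}
 \int_{\gamma_\sigma(s)}|\zeta|^{-2}\,|d\zeta|\leq\frac2R.
\end{equation}

\subsubsection{Integral operators}
By homogeneity we may assume $|f|\leq|s^{-2}e^\fa|$ on $D$. For $n\in J_\sigma$ put
\[
 \Lambda_nf(s)=\int_{\gamma_\sigma(s)}(-w)^nf(\zeta)\,d\zeta
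 =(-u(s))^n\int_{\gamma_\sigma(s)}u(\zeta)^{-n}f(\zeta)\,d\zeta.
\]
The integrals converge by \eqref{Monotone} and \eqref{Length}.

The last integral is a primitive of $u^{-n}f$ on $D$. For $\sigma=0$ this is Cauchy's theorem, since $u^{-n}f$ is bounded near $p$. For $\sigma=\pm$, apply Cauchy's theorem to the parallelogram with vertices $s,\ s',\ s'+x\omega_\pm,\ s+x\omega_\pm$, and let $x\to\infty$. The far side contributes nothing in the limit, because $|u^{-n}f|\leq|\zeta|^{-2}\max_{[s,s']}|e^{\fa_n}|$ there.

So $\Lambda_nf$ is holomorphic. Since $-u(s\pm\half)=u(s)$, we also get
\begin{equation}\label{Fourier}
 \Lambda_nf(s+\half)-\Lambda_nf(s-\half)=\int_{-1/2}^{1/2}e^{-2\pi\ii nx}f(s+x)\,dx
\end{equation}
whenever $s\pm\half\in D$. We define
\[
 \Lambda f=\lim_{\nu\to\infty}\sum_{|n|\leq\nu}\Lambda_nf.
\]

\subsection{Estimates}\label{Estimates}
We claim that there is $C_1$, independent of $R$, such that
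\begin{equation}\label{Kernel}
 \Bigl|\sum_{n=k}^l(-w)^n\Bigr|\leq C_1|e^{\fa(s)-\fa(\zeta)}|
 \qquad(k\leq l\text{ in }J_\sigma,\ \zeta\in\gamma_\sigma(s)),
\end{equation}
and that $\sum_{n\in J_\sigma}(-w)^n$ converges for $\zeta\neq s$.

If $\sigma=0$ and $\sin\theta=0$, this follows from \eqref{Monotone} and the bound on the size of $J_0$. In every other case, $z=s-\zeta$ lies in a closed double cone $|\im z|\geq\delta|z|$, where $\delta>0$ depends only on $\theta$ and $\eps$. This double cone does not meet $\half+\Z$. So $(1+|w|)/|1+w|$ is continuous on it and tends to $1$ at infinity, hence is bounded there. Now
\[
 \Bigl|\sum_{n=k}^l(-w)^n\Bigr|\leq\frac{|w|^k+|w|^{l+1}}{|1+w|}
 \leq\frac{1+|w|}{|1+w|}\max(|w|^k,|w|^l),
\]
and \eqref{Monotone} gives \eqref{Kernel}. For $\zeta\neq s$ we have $|w|\neq1$, and $|w|^n$ is bounded for $n\in J_\sigma$ by \eqref{Monotone}. So the geometric series converges, and the claim is proved.

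By \eqref{Kernel} and \eqref{Length},
\[
 \Bigl|\sum_{|n|\leq\nu}\Lambda_nf(s)\Bigr|\leq6C_1R^{-1}|e^{\fa(s)}|,
\]
and these sums converge pointwise by dominated convergence. The limit $\Lambda f$ satisfies \eqref{Bound}, and is holomorphic by Montel's theorem. Finally, sum \eqref{Fourier} over $|n|\leq\nu$. The right side is the $\nu$-th partial Fourier sum, at $x=0$, of the smooth function $x\mapsto f(s+x)$ on $[-\half,\half]$. By Dirichlet's theorem it tends to $f(s)$. This gives \eqref{Inverse} and proves Proposition \ref{Sum}.\qed

\subsection{End of the proof of Theorem \ref{Local}}
\subsubsection{An approximate solution}
Take $Q=\diag(q_1,\dots,q_r)$, $G$ and $\widehat T$ as in \eqref{Formal}, and let $T$ be a truncation of $\widehat T$. As the order of truncation grows, $T$ becomes invertible and $\phi(T)^{-1}AT$ tends $t$-adically to $(1+t)^Ge^{\phi(Q)-Q}$. Both matrices are convergent series in $t^{1/m}$, so we can make their difference $O(|s|^{-n})$ for any given $n$. Since $s^{\pm G}$ are moderate, a long enough truncation gives $F_0=Ts^G\in\GL_r(\A^{\leqslant0}_\theta)$ with
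\[
 \phi(F_0)^{-1}AF_0=e^{\phi(Q)-Q}+O(|s|^{-2})
\]
on a sector at $\theta$. Put $Y_0=F_0e^Q$ and $E=\phi(Y_0)^{-1}AY_0$. By \eqref{Shift},
\begin{equation}\label{Error}
 e^QE^{\pm1}e^{-Q}=I+O(|s|^{-2}).
\end{equation}
It suffices to find a holomorphic $Z$ on a sector at $\theta$ with
\begin{equation}\label{Goal}
 Z(s+1)=E(s)Z(s),\qquad|e^QZe^{-Q}-I|\leq\half.
\end{equation}
Indeed, $Y_0Z=F_0(e^QZe^{-Q})e^Q$ is then a good solution.

\subsubsection{Two half steps}
Let $\mathcal B$ be the Banach algebra of holomorphic $r\times r$ matrices $X$ on $D$ with
\[
 \|X\|=\sup_D|e^QXe^{-Q}|<\infty.
\]
Fix $\eps$ so small that Proposition \ref{Sum} applies to all $\fa=q_j-q_i$, and that \eqref{Error} holds for $|\arg s-\theta|<2\eps$ and large $|s|$. Let $\Lambda$ act on the $(i,j)$ entry of a matrix by the operator attached to $q_j-q_i$. Then $\|\Lambda X\|\leq CR^{-1}\|s^2X\|$, with $C$ independent of $R$. Put
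\[
 E_1(s)=E(s-\half)-I,\qquad E_2(s)=I-E(s)^{-1}.
\]
By \eqref{Error} and \eqref{Shift}, the norms $\|s^2E_i\|$ stay bounded as $R\to\infty$. So the operators $X\mapsto\Lambda(E_iX)$ on $\mathcal B$ have norm $O(R^{-1})$. For large $R$, a Neumann series gives $g,h\in\mathcal B$ with
\[
 g=I+\Lambda(E_1h),\qquad h=\Lambda(E_2g),\qquad\|g-I\|+\|h\|=O(R^{-1}).
\]
Take a sector at $\theta$ on which $s+[-1,1]\subset D$. There \eqref{Inverse} gives
\begin{align*}
 g(s+1)-g(s)&=(E(s)-I)\,h(s+\half),\\
 h(s+\half)-h(s-\half)&=(I-E(s)^{-1})\,g(s).
\end{align*}
Put $Z(s)=g(s)+h(s-\half)$. Using these two equations in turn, we find
\[
 Z(s+1)=g(s)+E(s)h(s+\half)=E(s)\bigl(g(s)+h(s-\half)\bigr)=E(s)Z(s).
\]
By \eqref{Shift}, $|e^QZe^{-Q}-I|=O(R^{-1})$ uniformly on the sector. So \eqref{Goal} holds for large $R$. This proves Theorem \ref{Local}.\qed

\end{document}
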